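\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\chb}{\mathrm{ch}^{(b)}}
\newcommand{\che}{\mathrm{ch}^{(e)}}
\newcommand{\chab}{\mathrm{ch}^{(ab)}}
\newcommand{\Amb}{\mathrm{Amb}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}

\begin{document}

\title[A short proof of the augmented bulk edge correspondence]{A short proof of the augmented Bulk Edge Correspondence for one dimensional aperiodic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

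\begin{abstract}
Kellendonk and Scaglione related the gap labels of aperiodic chains to winding numbers by means of two augmentations of the hull, the mapping torus and the insertion of arcs. We derive both correspondences, in full generality, from one observation. When the edge of a half-line is moved by one site, the compression of a projection changes by one row and one column, and the trace of this change is the local density. The proof needs neither the Pimsner--Voiculescu sequence, nor the duality theorem for cyclic cocycles, nor generators of the bulk $K$-group. Rational and irrational rotation angles are treated together.
\end{abstract}
\maketitle

\section{Introduction}
The integrated density of states (IDS) in a gap of an aperiodic chain is a topological invariant. If the hull of the chain is totally disconnected, the usual bulk edge correspondence (BEC) does not detect it, since there is no loop along which edge states could flow. Kellendonk and Prodan \cite{KP} resolved this for Sturmian chains by enlarging the hull. Kellendonk and Scaglione \cite{KS} developed the idea into a general method, called augmentation.

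The model to keep in mind depends on a rotation angle $\theta$ and a cut value $\kappa\in(0,1)$. It is the family
$$
H_\phi\psi(n)=\psi(n+1)+\psi(n-1)+\chi_{(0,\kappa]}(\{\phi+n\theta\})\,\psi(n),\qquad \phi\in\R/\Z,
$$
on $\ell^2(\Z)$. Its hull $\Xi$ is the circle cut open along the orbits of $0$ and $\kappa$, and gap labelling \cite{BBG} gives
$$
\mathrm{IDS}=N+n_1\theta+n_2\kappa,\qquad N,n_1,n_2\in\Z .
$$
Two correspondences are established in \cite{KS}. The first applies to any hull, and indeed to any $C^*$-algebra with an automorphism and an invariant trace. It identifies the IDS with a mean winding number on the mapping torus, and it shows that the gap labelling group of Bellissard is that of Johnson and Moser \cite{JM,J}. The second concerns the circle $\tilde\Xi$ obtained by closing the cuts of $\Xi$ with arcs. It identifies $n_1$ with a winding number of edge states and $n_2$ with a winding number of bulk states on the arcs. These results are Theorems~\ref{thm-torus} and~\ref{thm-arcs} below.

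In \cite{KS} the first result is obtained from the duality between a cyclic $2$-cocycle in the bulk and a $1$-cocycle at the edge \cite{ENN,Nest}, an evaluation of that $2$-cocycle, and the Pimsner--Voiculescu sequence \cite{PV}. For the second, the same sequence is used to compute the $K$-groups of three crossed products. The formulas are then checked on generators, one of which is lifted to a Rieffel projection.

Can one see the correspondences directly, for an arbitrary projection? Let $p_\xi$ be a covariant family of projections over a dynamical system $(X,T)$. Let $\varrho(\xi)$ be its diagonal entry at the site $0$, and $\hat p_\xi$ its compression to the sites $n\geq0$. Deleting the first row and column of $\hat p_\xi$ leaves $\hat p_{T\xi}$, and what has been deleted has trace $\varrho(\xi)$. We will deduce that the Fredholm determinant $D(\xi)=\det e^{2\pi\ii\hat p_\xi}$ satisfies
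\begin{equation}\label{eq-key}
D(\xi)=e^{2\pi\ii\varrho(\xi)}\,D(T\xi).
\end{equation}
So the local density is a coboundary modulo integers. On $\Xi$, we sum the jumps of this relation along the orbits of the cuts and find $n_2$. On $\tilde\Xi$, we integrate it and find $n_1$. On the mapping torus the deletion is performed continuously, and the winding number is the mean of $\varrho$. From $K$-theory we need only the six-term sequence and Bott periodicity, on which the formulation of the results already rests.

Several of the ideas involved are older. One may read \eqref{eq-key} as a form, for covariant families, of the rule that a shift by one site changes the boundary charge by the density modulo integers. For periodic chains this rule is studied by Pletyukhov et al.\ \cite{Pl1,Pl2}. Winding numbers relative to a trace are due to de la Harpe and Skandalis \cite{HS}. Pimsner \cite{Pim} and Exel \cite{Exel} used determinants to find the range of a trace on $K_0$ of a crossed product, see also \cite[\S10.10]{Bl}. Lemma~\ref{lem-edge} is in substance the circle case of their formula, and the closing of a path to a loop in the proof of Theorem~\ref{thm-torus}(3) is borrowed from that theory. For irrational $\theta$ the system $\tilde\Xi$ is a Denjoy homeomorphism, whose $K$-theory was determined by Putnam, Schmidt and Skau \cite{PSS}. None of these computations of traces or $K$-groups is assumed here. Our contribution is the reduction of both theorems to Proposition~\ref{prop-move}. We do not revisit the discussion of forces in \cite{KS}, its bound on $n_2$ for the particular operator $H_\phi$, or its simulations.

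\section{The $C^*$-algebraic setting}
\subsection{Crossed products and the half-line}
Let $\alpha$ be an automorphism of a unital $C^*$-algebra $A$. The crossed product $A\rtimes_\alpha\Z$ is generated by $A$ and a unitary $u$ with $uau^*=\alpha(a)$. We regard an element $b$ with Fourier series $\sum_n b_nu^n$ as the matrix
$$
b(j,k)=\alpha^{-j}(b_{j-k}),\qquad j,k\in\Z,
$$
and write $\hat b$ for its restriction to $j,k\geq 0$. In particular $\hat u$ is the unilateral shift. The restrictions generate the Toeplitz extension
\begin{equation}\label{eq-Toeplitz}
0\to A\otimes\mathcal K\to\mathcal T(A)\xrightarrow{\pi}A\rtimes_\alpha\Z\to0,\qquad \pi(\hat b)=b .
\end{equation}
The automorphism $\alpha$ acts entrywise on all three algebras, and on the quotient it is conjugation by $u$. If $A=C(X)$ and $\alpha(f)=f\circ T^{-1}$, evaluation of the entries at $\xi\in X$ gives operators $b_\xi$ on $\ell^2(\Z)$ and $\hat b_\xi$ on $\ell^2(\N)$.

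Elements may have coefficients in $M_m(A)$. We suppress this in the notation, and all traces include the matrix trace.

\subsection{$K$-theory}
We refer to \cite{Bl} for the exactness and naturality of the six-term sequence. Its exponential map is $\exp[p]=[e^{2\pi\ii a}]$, where $a$ is a self-adjoint lift of the projection $p$.\footnote{This convention produces the signs printed in the results of \cite{KS}, although \cite[\S2.3]{KS} defines $\exp$ with a minus sign. Reversing the convention changes the sign of every term $\che$ and $\chab$ in the correspondences and nothing else.} The Bott isomorphism $K_0(B)\to K_1(SB)$, where $SB=C_0((0,1),B)$, sends $[p]$ to the class of the loop $e^{2\pi\ii tp}$.

We call a projection $p$ over $A\rtimes_\alpha\Z$ \emph{regular} if it is the negative spectral projection of an invertible self-adjoint Laurent polynomial $h=\sum h_nu^n$, that is,
\begin{equation}\label{eq-Riesz}
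p=\frac1{2\pi\ii}\oint(z-h)^{-1}dz
\end{equation}
with a contour around the negative spectrum. Every projection $p'$ is equivalent to a regular one, as one sees by taking $h$ close to $1-2p'$. The $h_n$ can be chosen in any dense invariant $*$-subalgebra of $A$. If $u$ is replaced by $e^{\ii\lambda}u$, then \eqref{eq-Riesz} depends smoothly on $\lambda$. Hence $\|p_n\|$ decays faster than any power of $|n|$ when $p$ is regular.

\section{Augmentation and the motion of the edge}
We first recall the maps which enter the statements of \cite{KS}. An augmentation is an equivariant extension $0\to I\xrightarrow{i}\tilde A\xrightarrow{q}A\to0$. It yields the exact sequence
$$
K_0(I\rtimes_\alpha\Z)\xrightarrow{i_*}K_0(\tilde A\rtimes_\alpha\Z)\xrightarrow{q_*}K_0(A\rtimes_\alpha\Z)\xrightarrow{\gamma}K_1(I\rtimes_\alpha\Z),
$$
in which $\gamma$ is the exponential map. From now on the symbol $\exp$ is reserved for Toeplitz extensions. For $x\in\ker\gamma$ one chooses $y$ with $q_*y=x$ and puts $\beta(x)=\exp y\in K_1(\tilde A)$.

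A bounded invariant trace $\tau$ on $A$ defines the trace $b\mapsto\tau(b_0)$ on $A\rtimes_\alpha\Z$, and so the bulk invariant
$$\chb[p]=\tau(p_0).$$
For a Fermi projection this is the IDS. The edge invariant is a homomorphism $\che$ on $K_1(\tilde A)$, to be specified in each case. By exactness, the ambiguity groups of \cite{KS} are
$$
\Amb_e=\che(\exp(\ker q_*)),\qquad \Amb_b=\chb(q_*(\ker\exp)).
$$
The number $\che(\beta(x))$ is independent of $y$ modulo $\Amb_e$.

\subsection{Winding numbers}
We consider a unital Banach $*$-algebra $\mathcal B$, a Banach ideal $\mathcal J$ in it, and a continuous functional $\Tr$ on $\mathcal J$ with $\Tr(af)=\Tr(fa)$ for $a\in\mathcal B$, $f\in\mathcal J$. Three cases will occur.
\begin{enumerate}
\item[(i)] $\mathcal B=\mathcal J$ is a $C^*$-algebra with a bounded trace.
\item[(ii)] $\mathcal B$ and $\mathcal J$ are the bounded and the trace class operators on a Hilbert space.
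\item[(iii)] $\mathcal B$ consists of the matrices $(a(j,k))_{j,k\geq0}$ over $A$ for which the row and column sums of $\|a(j,k)\|$ are bounded. The ideal, denoted $\mathcal E$, is given by $\sum_{j,k}\|f(j,k)\|<\infty$. The trace is $\Tr f=\sum_j\tau(f(j,j))$, for a bounded trace $\tau$ on $A$.
\end{enumerate}
The winding number of a piecewise $C^1$ path of invertible elements $W_t\in1+\mathcal J$ is
$$
w(W)=\frac1{2\pi\ii}\int_0^1\Tr(W_t^{-1}\dot W_t)\,dt .
$$
It is additive under concatenation and products, and it is a homotopy invariant of loops. As $w(e^{2\pi\ii tp})=\Tr p$,
\begin{equation}\label{eq-Bott}
\text{the Bott isomorphism carries the trace on $K_0(B)$ to $w$ on $K_1(SB)$,}
\end{equation}
both for $B$ as in (i) and for $B=\mathcal K$. In case (ii) we also have Liouville's formula $\det W_1=e^{2\pi\ii w(W)}\det W_0$.

Note that $\mathcal E\subset A\otimes\mathcal K$. Truncations to finite matrices converge in $\mathcal E$, uniformly on compact sets. Winding numbers of $K_1$-classes, and degrees of their determinants, can therefore be computed on representatives with values in $1+\mathcal E$.

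\begin{lemma}\label{lem-w}
\begin{enumerate}
\item If $a_0,a_1\in\mathcal B$ satisfy $a_1-a_0\in\mathcal J$ and $e^{2\pi\ii a_0}\in1+\mathcal J$, and $a_t=(1-t)a_0+ta_1$, then $W_t=e^{2\pi\ii a_t}$ is a $C^1$ path in $1+\mathcal J$ with $w(W)=\Tr(a_1-a_0)$.
\item If $U\in1+\mathcal J$ is invertible and $v_t$ is a $C^1$ path of columns over $\mathcal B$ with $v_t^*v_t=1$, then $Z_t=1+v_t(U-1)v_t^*$ has $w(Z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Duhamel's formula $\dot W_t=2\pi\ii\int_0^1e^{2\pi\ii ra_t}(a_1-a_0)e^{2\pi\ii(1-r)a_t}dr\in\mathcal J$. Multiply by $W_t^{-1}$ and use cyclicity.

(2) We have $Z^{-1}v=vU^{-1}$ and $v^*Z^{-1}=U^{-1}v^*$. Cyclicity gives $\Tr(Z^{-1}\dot Z)=\Tr\big((1-U^{-1})(v^*\dot v+\dot v^*v)\big)$, which vanishes because $v^*v$ is constant.
\end{proof}

\subsection{Moving the edge by one site}
\begin{prop}\label{prop-move}
Let $p$ be a regular projection over $A\rtimes_\alpha\Z$. Then $U=e^{2\pi\ii\hat p}$, which represents $\exp[p]$, lies in $1+\mathcal E$. Put
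$$a_t=(1-t)\,\hat u\hat p\hat u^*+t\,\alpha(\hat p).$$
Then $W_t=e^{2\pi\ii a_t}$ is a path in $1+\mathcal E$ from $1+\hat u(U-1)\hat u^*$ to $\alpha(U)$. For every bounded trace $\tau$ on $A$, invariant or not,
$$w(W)=\tau(\alpha(p_0)).$$
\end{prop}
\begin{proof}
The decay of $\|p_n\|$ gives $\hat p\in\mathcal B$. Since $p^2=p$, we have $(\hat p-\hat p^2)(j,k)=\sum_{l<0}p(j,l)p(l,k)$, and so
$$\|\hat p-\hat p^2\|_{\mathcal E}\leq\sum_{n,m\geq1}n\,\|p_n\|\,\|p_{-m}\|<\infty .$$
As $e^{2\pi\ii z}-1$ is the product of $z-z^2$ with an entire function, $U-1\in\mathcal E$.

The $(j,k)$ entry of $\alpha(\hat p)$ is $p(j-1,k-1)$. The matrix $\hat u\hat p\hat u^*$ has the same entries for $j,k\geq1$ and vanishes elsewhere. Thus $a_1-a_0$ consists of row $0$ and column $0$ of $\alpha(\hat p)$. It lies in $\mathcal E$, and its only diagonal entry is $\alpha(p_0)$. Apply Lemma~\ref{lem-w}(1).
\end{proof}

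\begin{coro}\label{cor-key}
Let $T$ be a homeomorphism of a compact Hausdorff space $X$, let $p$ be a regular projection over $C(X)\rtimes_\alpha\Z$, and put $\varrho(\xi)=\operatorname{tr}p_0(\xi)$. Then $D(\xi)=\det U_\xi$ is continuous, has modulus one and satisfies \eqref{eq-key}.
\end{coro}
\begin{proof}
An element of $\mathcal E$ is a continuous function from $X$ to the trace class, so $D$ is continuous. It has modulus one because $U_\xi$ is unitary. Let $\tau$ be evaluation at $T\xi$. At this point $\det W_0=D(T\xi)$, $\det W_1=D(\xi)$ and $w(W)=\varrho(\xi)$. So \eqref{eq-key} is Liouville's formula.
\end{proof}

\section{The mapping torus augmentation}
Here the augmented algebra is
$$M_\alpha A=\{f\in C([0,1],A):f(1)=\alpha(f(0))\},$$
with $q(f)=f(0)$, $I=SA$, and $\alpha$ acting pointwise. Its Toeplitz extension consists of the mapping tori of the three algebras in \eqref{eq-Toeplitz}. We fix a bounded invariant trace $\tau$. The edge invariant is $\che[F]=w(F)$. In \cite{KS} the integrand is written $\tau((F^*-1)\dot F)$, which has the same integral because $\tau(F_1)=\tau(F_0)$.

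The distinguished lift of \cite{KS} is given by the column
$$
v_t=\begin{pmatrix}\cos\frac{\pi t}2\,\sin\frac{\pi t}2\,(u-1)\\[2pt] \cos^2\frac{\pi t}2+\sin^2\frac{\pi t}2\;u\end{pmatrix},\qquad
v_0=\begin{pmatrix}0\\1\end{pmatrix},\quad v_1=\begin{pmatrix}0\\u\end{pmatrix},
$$
which is the second column of their unitary $U_t$. The identity $v_t^*v_t=1$ uses only $u^*u=1$, so $\hat v_t^*\hat v_t=1$ as well. The homomorphism $b\mapsto v_tbv_t^*$ induces a map $\sigma:K_0(A\rtimes_\alpha\Z)\to K_0(M_\alpha A\rtimes_\alpha\Z)$ with $q_*\sigma=\mathrm{id}$. Hence $\gamma=0$ and $\beta$ is defined everywhere.

The following theorem comprises \cite[Corollaries 4.1--4.4]{KS}.

\begin{theorem}[BEC for the mapping torus]\label{thm-torus}
Let $G=\{\tau_*(z):z\in K_0(A),\ \alpha_*z=z\}$ and $x\in K_0(A\rtimes_\alpha\Z)$.
\begin{enumerate}
\item $\chb(x)=\che(\exp\sigma(x))$.
\item $\Amb_e=\Amb_b=G$, and $\chb(x)\equiv\che(\beta(x))\bmod G$.
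\item $\chb(K_0(A\rtimes_\alpha\Z))=\che(K_1(M_\alpha A))$.
\item If $A=C(X)$, the system has a dense orbit and $\tau$ is given by an invariant probability measure, then $G=\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may take $x=[p]$ with $p$ regular. Follow the path $\hat v_t\hat p\hat v_t^*$ from $0\oplus\hat p$ to $0\oplus\hat u\hat p\hat u^*$, and then the path $0\oplus a_t$ to $0\oplus\alpha(\hat p)$. Together they form a self-adjoint element over $\mathcal T(M_\alpha A)$. Its image under $\pi$ is $v_tpv_t^*$ followed by a constant path, and so represents $\sigma(x)$. Therefore $\exp\sigma(x)$ is represented by $1+\hat v_t(U-1)\hat v_t^*$ followed by $1\oplus W_t$. The first part has winding number $0$ by Lemma~\ref{lem-w}(2). The second has winding number $\tau(p_0)$ by Proposition~\ref{prop-move}.

(2) By (1) the congruence holds modulo $\Amb_e$. We show $\Amb_e\subset G\subset\Amb_b\subset\Amb_e$.

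An element of $\ker q_*$ has the form $i_*y$ with $y\in K_0(SA\rtimes_\alpha\Z)$. Conjugation by $u$ fixes $y$. By naturality, $\exp y\in K_1(SA)$ is fixed by $\alpha_*$, and $\exp i_*y=i_*\exp y$. Now \eqref{eq-Bott} gives the first inclusion.

An invariant class $z\in K_0(A)$ can be written $[e]-[1_m]$ with $e$ homotopic to $\alpha(e)$. The homotopy is a projection $\tilde e$ over $M_\alpha A$. Its half-line restriction is diagonal and hence again a projection. So $y=[\tilde e]-[1_m]$ satisfies $\exp y=0$ and $\chb(q_*y)=\tau_*(z)$. This is the second inclusion.

If $\exp y=0$, then (1) gives $\chb(q_*y)=\che(\exp(\sigma q_*y-y))$. Since $\sigma q_*y-y\in\ker q_*$, this is the third.

(3) The inclusion $\subset$ follows from (1). Conversely, let $F$ be a piecewise $C^1$ unitary over $M_\alpha A$. Over $A\rtimes_\alpha\Z$, the paths $1\oplus F_t$ and $Z_t=1+v_t(F_0-1)v_t^*$ have the same end points. By Lemma~\ref{lem-w}(2) the loop $(1\oplus F_t)Z_t^{-1}$ has winding number $\che[F]$. By \eqref{eq-Bott} this number is a value of $\chb$.

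(4) The rank of an invariant class is a continuous invariant function $X\to\Z$, hence constant, and $\tau_*$ is its integral. The class $[1]$ gives the value $1$.
\end{proof}

For $A=C(X)$, part (3) is the equality of the two gap labelling groups. Positivity of $\tau$ was not used. The case of a non-unital $A$ thus follows by adjoining a unit of trace zero, which only adds direct summands on which $\tau_*$, $\chb$ and $\che$ vanish.

\section{The augmentation by arcs}
Let $\theta\in\R$ and $\kappa\in(0,1)$ be arbitrary. For $c\in\{0,\kappa\}$ let $O_c\subset\R/\Z$ be the orbit of $c$ under rotation by $\theta$. The two orbits are equal or disjoint, and their points are called cut points. Replace every cut point $\phi$ by an arc $\{\phi\}\times[0,1]$. With the order topology the resulting space $\tilde\Xi$ is a circle, as one sees by giving the arcs summable lengths. Its universal cover $\tilde\R$ is obtained from $\R$ in the same way.

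Let $\mathcal S$ be the union of the open arcs and $\Xi=\tilde\Xi\setminus\mathcal S$. The hull $\Xi$ is a Cantor set for irrational $\theta$, and a finite union of closed intervals for rational $\theta$. The map $T$ adds $\theta$ to $\phi$ and preserves the parameter on the arcs. The augmentation is
$$0\to C_0(\mathcal S)\to C(\tilde\Xi)\xrightarrow{q}C(\Xi)\to0 .$$
We write $\chi\in C(\Xi)$ for the indicator function of the interval from $(0,1)$ to $(\kappa,0)$.

\subsection{The three invariants}
The bulk invariant is defined by $\tau(f)=\int_0^1f(\phi)\,d\phi$. Here and in all integrals over $\phi$ the countably many cut points are ignored. Thus $\chb[\chi]=\kappa$.

For a unitary $F$ over $C(\tilde\Xi)$ let $\deg[F]$ be the winding number of $\det F$ around $\tilde\Xi$. The edge invariant is
$$\che=\theta\deg .$$

The algebra $C_0(\mathcal S)\rtimes_\alpha\Z$ is the direct sum, over the distinct orbits, of the suspensions of $B_c=C_0(O_c)\rtimes_\alpha\Z$, where $O_c$ is discrete. On $B_c$ we have the trace $\Tr_c b=\sum_{\phi\in O_c}b_0(\phi)$. If $\theta$ is irrational, $B_c$ is $\mathcal K(\ell^2(\Z))$ with its usual trace. If $\theta=\p/\q$ in lowest terms, $B_c\cong M_\q(C(S^1))$ by Bloch decomposition. In both cases $K_0(B_c)\cong\Z$ is generated by the indicator function of a point of $O_c$, which has trace $1$. By \eqref{eq-Bott}, an element of $K_1(C_0(\mathcal S)\rtimes_\alpha\Z)$ is therefore determined by its winding numbers $w_0,w_\kappa\in\Z$ with respect to $\Tr_0$ and $\Tr_\kappa$. The augmented bulk invariant is
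$$\chab=\tfrac\kappa2\,(w_\kappa-w_0).$$
These are the three invariants of \cite[\S5.2]{KS}.

\subsection{The correspondence}
We apply Corollary~\ref{cor-key} twice, first on $\tilde\Xi$ and then on $\Xi$.

\begin{lemma}\label{lem-edge}
For every $y\in K_0(C(\tilde\Xi)\rtimes_\alpha\Z)$ we have $\chb(q_*y)+\theta\deg(\exp y)\in\Z$.
\end{lemma}
\begin{proof}
We may take $y=[p]$ with $p$ regular. Write $D=e^{2\pi\ii Q}$ with $Q:\tilde\R\to\R$ continuous. Then $Q(\phi+1)=Q(\phi)+d$, where $d=\deg(\exp y)$. By \eqref{eq-key} the continuous function $\varrho+Q\circ T-Q$ is integer valued. As $\tilde\R$ is connected, it is a constant $N$. Hence
\[
N=\int_0^1\varrho\,d\phi+\int_0^1\big(Q(\phi+\theta)-Q(\phi)\big)d\phi
=\chb(q_*y)+\int_0^\theta\big(Q(\phi+1)-Q(\phi)\big)d\phi ,
\]
and the last integral is $\theta d$.
\end{proof}

\begin{lemma}\label{lem-bulk}
Let $x\in K_0(C(\Xi)\rtimes_\alpha\Z)$ and $n_2=w_0(\gamma(x))$. Then $w_\kappa(\gamma(x))=-n_2$ and $\gamma(x)=n_2\gamma[\chi]$. If $O_0=O_\kappa$, then $n_2=0$.
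\end{lemma}
\begin{proof}
For $f\in C(\Xi)$ let $Jf(\phi)=f(\phi,1)-f(\phi,0)$ be the jump at the cut point $\phi$. By compactness a locally constant function is a step function. It has finitely many jumps, and once around the circle they add up to zero.

We may take $x=[p]$ with $p$ regular. If $\theta$ is irrational we choose $h$ in \eqref{eq-Riesz} with locally constant coefficients. For $t=0,1$, restriction of the coefficients to $O_c\times\{t\}$ is a homomorphism $b\mapsto b^{(t)}$ into the multipliers of $B_c$. The difference $p^{(1)}-p^{(0)}$ is trace class. For rational $\theta$ there is nothing to check. For irrational $\theta$ it follows from \eqref{eq-Riesz} and the resolvent identity, since $h^{(1)}-h^{(0)}$ has finite rank.

Extending each $p_n$ affinely over the arcs gives a self-adjoint lift of $p$, because $\sum\|p_n\|<\infty$. On the arcs over $O_c$ this lift is $(1-t)p^{(0)}+tp^{(1)}$. Lemma~\ref{lem-w}(1) yields
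\begin{equation}\label{eq-jumps}
w_c(\gamma[p])=\Tr_c\big(p^{(1)}-p^{(0)}\big)=\sum_{\phi\in O_c}J\varrho(\phi).
\end{equation}

On a Cantor set, or on a finite union of intervals, we can write $D=e^{2\pi\ii Q}$ with $Q$ continuous. By \eqref{eq-key},
$$\varrho=m+Q-Q\circ T\qquad\text{with } m\in C(\Xi,\Z).$$
The jumps of $Q-Q\circ T$ telescope to zero along $O_c$. For a finite orbit this is immediate. For an infinite one, $JQ(c+n\theta)\to0$ as $|n|\to\infty$, because $Q$ is a uniform limit of locally constant functions. So we may replace $\varrho$ by the step function $m$ in \eqref{eq-jumps}. Consequently the sum of the $w_c(\gamma(x))$ over the distinct orbits is zero.

With one orbit this gives $\gamma(x)=0$ and $n_2=0$. With two orbits, $\gamma(x)$ has winding numbers $(n_2,-n_2)$, while those of $\gamma[\chi]$ are $(1,-1)$ by \eqref{eq-jumps}.
\end{proof}

The formula $s(\gamma(x))=n_2[\chi]$ thus defines a section of $\gamma$ on its image. It is the section chosen in \cite{KS}. The next theorem comprises \cite[Propositions 5.1 and 5.2]{KS}.

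\begin{theorem}[BEC for the augmentation by arcs]\label{thm-arcs}
For every $x\in K_0(C(\Xi)\rtimes_\alpha\Z)$ there are integers $N,n_1,n_2$ with
\begin{align*}
\chb(x)&=N+n_1\theta+n_2\kappa,\\
\che(\beta(x-s(\gamma(x))))&\equiv-n_1\theta\mod\Amb_e,\\
\chab(\gamma(x))&=-n_2\kappa .
\end{align*}
Here $\Amb_e=0$ if $\theta$ is irrational, and $\Amb_e=\p\Z$ if $\theta=\p/\q$ in lowest terms. In both cases
$$\chb(x)+\che(\beta(x-s(\gamma(x))))+\chab(\gamma(x))\in\Amb_b=\Z .$$
\end{theorem}
\begin{proof}
Take $n_2$ from Lemma~\ref{lem-bulk}. This gives the third formula and shows that $x-n_2[\chi]=q_*y$ for some $y$. Put $n_1=-\deg(\exp y)$, so that the second formula holds. Since $\chb(q_*y)=\chb(x)-n_2\kappa$, the first formula is Lemma~\ref{lem-edge}.

Applied to $y\in\ker\exp$, the same lemma gives $\Amb_b\subset\Z$, and $y=[1]$ gives equality. Applied to $y\in\ker q_*$, it gives $\Amb_e\subset\theta\Z\cap\Z$, which is $0$ or $\p\Z$ respectively. The last assertion follows by adding the three formulas.

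It remains to see that $\p\in\Amb_e$ in the rational case. Map $\tilde\Xi$ to $\R/\Z$ by $(\phi,t)\mapsto t$ on the $\q$ arcs over $O_0$, and by $0$ elsewhere. This map is $T$-invariant, has degree $\q$ and vanishes on $\Xi$. It induces an equivariant homomorphism $M_{\mathrm{id}}\C\to C(\tilde\Xi)$ compatible with the maps $q$. By Theorem~\ref{thm-torus}(1) for $A=\C$, the image $y$ of $\sigma[1]-[1]$ satisfies $q_*y=0$ and $\deg(\exp y)=\q$. So $\che(\exp y)=\p$.
\end{proof}

\subsection{Interpretation as spectral flow}
Let $h$ be a Hamiltonian of finite range. Suppose it has a self-adjoint lift $\tilde h$ of finite range which still has a gap $\Delta$ around the Fermi energy. The Fermi projection of $\tilde h$ then provides the class $y$, and $n_2=0$. Cutting the chain is a perturbation of bounded rank, so the half-line restriction $\hat H_\xi$ of $\tilde h_\xi$ has a bounded number of eigenvalues $E_j(\xi)$ in $\Delta$.

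Let $g$ increase continuously from $0$ to $1$ inside $\Delta$ and be constant on either side. Then $1-g(\hat H)$ lifts the Fermi projection, and $\exp y$ is represented by $e^{-2\pi\ii g(\hat H)}$. The determinant of this unitary is $e^{-2\pi\ii\sum_jg(E_j(\xi))}$. Hence $n_1=-\deg(\exp y)$ is the net number of edge eigenvalues which cross $\Delta$ upwards as $\xi$ goes once around $\tilde\Xi$.

For a general gap and irrational $\theta$, formula \eqref{eq-jumps} reads $n_2=\Tr_0(p^{(1)}-p^{(0)})$. This is the net number of bulk states which enter the Fermi sea along the arc at $0$. Lemma~\ref{lem-bulk} says that equally many leave it along the arc at $\kappa$.

\section{Conclusion}
Both correspondences follow from the trace of the row and column which are gained when the edge moves by one site. On the mapping torus this trace is the winding number itself. For the augmentation by arcs it gives the relation \eqref{eq-key}, whose jumps account for $n_2$ and whose integral accounts for $n_1$. The form of the gap labels and the ambiguity groups are consequences of the argument, so the $K_0$-group of the bulk algebra never has to be computed.

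\end{document}
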